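\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\C\mathbb P^1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\rlg}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cG}{\mathcal G}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

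\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\subjclass{22E67, 37K25}

\begin{document}
\title[Arbitrary Reality and Twisting Conditions]{Generating Rational Loop Groups for All Real Forms and All Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. We prove that torus-valued simple elements generate the group of negative rational loops in $G$, and that this remains true under the reality condition of any real form and the twisting condition of any commuting involution. Neither nilpotent loops nor an enlargement of the center is needed. For compact real forms this proves a conjecture of Donaldson, Fox and Goertsches, without their orthogonality hypothesis. For every $m\ge3$ there is a twisting condition of order $m$ for which the statement fails.
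\end{abstract}

\maketitle

\section{Introduction}

A generating theorem for a rational loop group reduces the dressing action of an arbitrary rational loop to that of a few explicit ones. In the work of Terng and Uhlenbeck \cite{TU}, these simple elements account for the classical B\"acklund transformations. The loop group that governs a given integrable system is typically determined by a complex reductive group $G$, a real form, and an involution, so one would like to have generators for every such triple.

The first result is due to Uhlenbeck \cite{U}, for the real form $\Un(n)$, and the twisting by $\Un(n)/\Or(n)$ was added by Terng and Wang \cite{TW}. Donaldson, Fox and Goertsches \cite{DFG} defined simple elements for all compact real forms. They proved that these generate for $\SO(n)$, $\operatorname{G}_2$ and the conformal symplectic group, and treated most of the associated twisting conditions, leaving open the complex and quaternionic Grassmannians. They conjectured that their simple elements generate for every orthogonal representation, and expected that in the other cases the group has to be enlarged by the scalar matrices \cite[Section 3]{DFG}.

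Noncompact real forms were taken up by Goertsches \cite{G}, who generated the loop groups of $\GL(n,\C)$ and $\GL(n,\R)$ by loops built from projections together with nilpotent loops $\Id+(\la-\al)^{-k}N$. Wang, Goertsches and Wang \cite{WGW} showed that the nilpotent loops are redundant, and settled the case of $\Un(p,q)$. All these proofs rely on the linear algebra of one particular representation.

In this paper we treat all groups, real forms and involutions at once. The reality and twisting conditions say that a loop is equivariant under a group $\Gamma$ of order at most four. Theorem \ref{thm:main} states that every negative equivariant rational loop is a product of loops
\[
e_{\al,H}(\la)=\prod_{\gamma\in\Gamma/\Gamma_\al}\Bigl(1-\frac{\gamma\al}{\la}\Bigr)^{\gamma H},
\]
where the $\gamma H$ are commuting integral elements of the Lie algebra. This covers, for instance, the real forms $\SO(p,q)$, $\operatorname{Sp}(2n,\R)$ and $\SU(p,q)$, all real forms of the exceptional groups, and all Riemannian and pseudo-Riemannian reductive symmetric pairs, the Grassmannians among them. It proves the conjecture of \cite{DFG} and shows that, against the expectation there, scalars never have to be added. In the twisted case it also dispenses with the noncommuting products of two simple factors that serve as generators in \cite{TW,DFG}.

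Section \ref{sec:simple} contains the theorem and its reduction to simply connected groups. In Section \ref{sec:nil} we factor nilpotent loops. The main difficulty is the pair $\SL(2,\R)/\SO(2)$, where a loop need not be a product of simple elements with the same singularities. We resolve it in Section \ref{sec:sl2} by introducing auxiliary poles that cancel. Section \ref{sec:riem} passes from this pair to all symmetric spaces of noncompact type, and Section \ref{sec:proof} completes the proof. In Section \ref{sec:higher} we show that the restriction to involutions is necessary.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. A \emph{rational loop} is a rational map from $\cp$ to the algebraic group $G$; equivalently, its matrix entries in a faithful representation are rational functions. It is \emph{regular} at $\al$ if it is defined there as a map into $G$. Otherwise $\al$ is a \emph{singularity}. A loop is \emph{negative} if it is regular at $\infty$ with value $\Id$.

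Let $\tau$ be an antiholomorphic involution of $G$, and $\sigma$ a holomorphic automorphism with $\sigma^2=\id$. The \emph{reality} and \emph{twisting conditions} are
\[
\tau(g(\la))=g(\bar\la),\qquad \sigma(g(\la))=g(-\la).
\]
We may impose neither, one or both; in the last case $\tau$ and $\sigma$ are assumed to commute. Let $\Gamma$ be the corresponding subgroup of the abstract Klein four-group $\{1,\tau,\sigma,\tau\sigma\}$. It acts on $G$, on $\g$, and on $\cp$ by $\tau\la=\bar\la$ and $\sigma\la=-\la$. We write $\rlg^\Gamma(G)$ for the group of $\Gamma$-equivariant rational loops, $\rlg_-^\Gamma(G)$ for the subgroup of negative ones, and $K=G^\Gamma$ for the subgroup of constant ones.

An element $H\in\g$ is \emph{integral} if $\exp(2\pi iH)=\Id$. Then $z^H=\exp(H\log z)$ defines an algebraic homomorphism $\C^*\to G$. Tori are complex algebraic tori unless called compact. The \emph{index} $\ind_\al g\in\pi_1(G)$ is the class of the restriction of $g$ to a small circle around $\al$. It is additive in $g$, and $\sum_\al\ind_\al g=0$. A loop in a torus is regular exactly where its index vanishes.

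We recall some structure theory; see \cite{B,Hel,Kn}.

\subsection*{The big cell} For integral $H$, let $\g_j$ be the $j$-eigenspace of $\ad H$, let $U^\pm=\exp\bigoplus_{\pm j>0}\g_j$, and let $Z$ be the centralizer of $H$, a connected reductive group. Multiplication maps $U^-\times Z\times U^+$ isomorphically onto a Zariski open subset of $G$. A rational loop that meets this subset, in particular any negative loop, therefore has a unique factorization
\begin{equation}\label{eq:cell}
g=u_-\,\zeta\,u_+
\end{equation}
into rational loops in $U^-$, $Z$ and $U^+$. By uniqueness, the factors are negative if $g$ is, and they inherit every symmetry of $g$ that fixes $H$.

\subsection*{Stable tori} The finite group $\Gamma$ lies in a maximal compact subgroup of $G\rtimes\Gamma$. Hence there is an antiholomorphic involution $\theta$ of $G$ which commutes with $\Gamma$ and whose fixed group $G^\theta$ is a compact real form.

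There is a $\Gamma$-stable maximal torus. Indeed, take a subalgebra of $\g^\theta$ that is maximal among the $\Gamma$-stable abelian ones. It equals its centralizer in $\g^\theta$, since otherwise we could add a common eigenvector of $\Gamma$ to it.

For antiholomorphic $\rho\in\Gamma$, put $\fp_\rho=\{X\in\g\mid \rho X=X,\ \theta X=-X\}$. This space has a $\Gamma$-stable maximal abelian subspace $\fa$: if $\sigma\in\Gamma$, take one that contains a maximal abelian subspace of $\fp_\rho^\sigma$. Then $A=\exp(\fa+i\fa)$ is a $\Gamma$-stable torus, whose integral elements form a lattice in $\fa$. The centralizer $Z$ of $A$ is the centralizer of a generic integral element of $\fa$. By maximality of $\fa$, the involutions $\rho$ and $\theta$ agree on $Z/A$, so $(Z/A)^\rho$ is compact.

\begin{lem}\label{lem:local}
In this notation, let $\zeta$ be a rational loop in $Z$ with $\rho(\zeta(\la))=\zeta(\rho\la)$, and let $\al\in\C$ be fixed by $\rho$. Then $(\la-\al)^{-H}\zeta$ is regular at $\al$ for some integral $H\in\fa$.
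\end{lem}
\begin{proof}
On the line fixed by $\rho$, the image of $\zeta$ in $Z/A$ takes values in a compact group. It is thus regular at $\al$, so $\ind_\al\zeta\in\pi_1(Z)$ comes from $\pi_1(A)$. After multiplying by a suitable $(\la-\al)^{-H}$ we may assume that this index vanishes. Then the image of $\zeta$ in the torus $Z/[Z,Z]$ is regular at $\al$ as well. The homomorphism $Z\to Z/A\times Z/[Z,Z]$ has finite kernel and closed image, so it is proper. Hence $\zeta$ stays in a compact subset of $Z$ near $\al$, and is regular there.
\end{proof}

\section{The simple elements}\label{sec:simple}

Let $\al\in\C\setminus\{0\}$ have stabilizer $\Gamma_\al$, and put $f_\al(\la)=1-\al/\la$. Let $H$ be an integral element which is fixed by $\Gamma_\al$ and whose images under $\Gamma$ commute with each other. We call
\begin{equation}\label{eq:simple}
e_{\al,H}=\prod_{\gamma\in\Gamma/\Gamma_\al}f_{\gamma\al}^{\,\gamma H}\in\rlg_-^\Gamma(G)
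\end{equation}
a \emph{simple element}. It is regular outside $\Gamma\al\cup\{0\}$, and its inverse is $e_{\al,-H}$. The possible cases are listed in Table \ref{tab:simple}.

\begin{table}[ht]
\caption{Simple elements for $\rlg_-^\Gamma(G)$; $H$ is integral and $\al\ne0$}
\label{tab:simple}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma$ & $\al$ & Definition & Conditions\\ \hline
$1$ & arbitrary & $f_\al^H$ & none\\ \hline
$\langle\tau\rangle$ & real & $f_\al^H$ & $\tau H=H$\\
 & not real & $f_\al^Hf_{\bar\al}^{\tau H}$ & $[H,\tau H]=0$\\ \hline
$\langle\sigma\rangle$ & arbitrary & $f_\al^Hf_{-\al}^{\sigma H}$ & $[H,\sigma H]=0$\\ \hline
$\langle\tau,\sigma\rangle$ & real & $f_\al^Hf_{-\al}^{\sigma H}$ & $[H,\sigma H]=0,\ \tau H=H$\\
 & imaginary & $f_\al^Hf_{-\al}^{\sigma H}$ & $[H,\sigma H]=0,\ \tau H=\sigma H$\\
 & $\al^2\notin\R$ & $f_\al^Hf_{-\al}^{\sigma H}f_{\bar\al}^{\tau H}f_{-\bar\al}^{\tau\sigma H}$ & $H,\sigma H,\tau H,\tau\sigma H$ commute\\ \hline
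\end{tabular}
\end{table}

\begin{thm}\label{thm:main}
For every connected complex reductive group $G$, and every choice of reality and twisting conditions as in Section \ref{sec:prelim}, each loop in $\rlg_-^\Gamma(G)$ is a finite product of simple elements from Table \ref{tab:simple}.
\end{thm}

For $G=\GL(n,\C)$ and $H=\pi_V$ the projection onto $V$ along $W$, the loop $f_\al^H$ is the loop $p_{\al,0,V,W}$ of \cite{G}. If $G^\tau$ is compact, then $\tau$ acts as $-1$ on the integral elements of every $\tau$-stable torus. The simple elements for $\Gamma=\langle\tau\rangle$ are then exactly those of \cite{DFG}, and we obtain their conjecture for every faithful representation, orthogonal or not. (For a representation with discrete kernel, apply this to the image group.)

\begin{cor}
If $G^\tau$ is compact, then the loops $\bigl(\frac{\la-\al}{\la-\bar\al}\bigr)^H$, with $\al\notin\R$ and $H\in i\g^\tau$ integral, generate $\rlg_-^{\langle\tau\rangle}(G)$.
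\end{cor}

\begin{rem}
Finitely many conjugacy classes of elements $H$ suffice in Theorem \ref{thm:main}, so the generators can be taken to have bounded pole order. Indeed, $e_{\al,H}$ takes values in a $\Gamma$-stable torus, and hence in a $\Gamma$-stable maximal torus $T$ of the centralizer of that torus. Within $T$ it is multiplicative in $H$, so we only need a basis of the lattice of $\Gamma_\al$-fixed integral elements. After conjugating $T$ onto a fixed $\Gamma$-stable maximal torus, the action of each $\gamma$ is determined up to an element of the Weyl group. Thus only finitely many such lattices occur.
\end{rem}

Let $\cS=\cS(G)$ be the group generated by the simple elements. Call a loop in $\rlg_-^\Gamma(G)$ \emph{toral} if it takes values in a $\Gamma$-stable torus.

\begin{lem}\label{lem:toral}
The group $\cS$ is the group generated by the toral loops.
\end{lem}
\begin{proof}
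Simple elements are toral. Conversely, let $g$ take values in the $\Gamma$-stable torus $T$. Near $\al\in\C$ it is the product of $(\la-\al)^{H_\al}$ and a regular loop, for a unique integral element $H_\al$ of $T$, and equivariance gives $H_{\gamma\al}=\gamma H_\al$. Divide $g$ by one $e_{\al,H_\al}$ for each orbit of nonzero singularities. The quotient is a negative loop in $T$ that is regular on $\cp\setminus\{0\}$, so it equals $\Id$.
\end{proof}

Since $K$ normalizes $\cS$, the set $\hS=\cS K$ is a group, and its negative elements are those of $\cS$. It contains every equivariant loop in a $\Gamma$-stable torus that is regular at $\infty$. By the lemma, equivariant homomorphisms of reductive groups map $\cS$ into $\cS$ and $\hS$ into $\hS$.

It suffices to prove the theorem when both conditions are imposed. If $\sigma\notin\Gamma$, let $\Gamma$ act diagonally on $G\times G$, and let $\sigma$ exchange the factors. Then $g\mapsto(g(\la),g(-\la))$ identifies $\rlg_-^\Gamma(G)$ with $\rlg_-^{\langle\Gamma,\sigma\rangle}(G\times G)$. If $\tau\notin\Gamma$, use in the same way the map $g\mapsto(g(\la),g(\bar\la))$ and the group $G\times\overline G$, where $\overline G$ carries the opposite complex structure and $\tau$ exchanges the factors. In both cases the inverse map is the first projection, which sends toral loops to toral loops. \emph{From here to the end of Section \ref{sec:proof} we assume $\Gamma=\{1,\tau,\sigma,\tau\sigma\}$.}

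\begin{prop}\label{prop:cover}
If Theorem \ref{thm:main} holds for the simply connected cover $\widetilde G$ of $[G,G]$, with the lifted action of $\Gamma$, then it holds for $G$.
\end{prop}
\begin{proof}
Let $g\in\rlg_-^\Gamma(G)$ and $\al\in\C\setminus\{0\}$. We claim that some $e_{\al,H}$ has the same index at $\al$ as $g$. If $\Gamma_\al$ is trivial, this holds because $\pi_1(T)\to\pi_1(G)$ is onto for a $\Gamma$-stable maximal torus $T$. Otherwise $\Gamma_\al=\{1,\rho\}$ with $\rho$ antiholomorphic. Factor $g$ as in \eqref{eq:cell} with respect to a generic integral element of $\fa\subset\fp_\rho$. Since $U^\pm$ are contractible, $g$ and $\zeta$ have the same index in $\pi_1(G)$, and Lemma \ref{lem:local} provides $H$.

Dividing by one simple element for each orbit, we may therefore assume that all indices of $g$ outside $0$ vanish. The index at $0$ then vanishes too. The image of $g$ in the torus $G/[G,G]$ is regular everywhere, so $g$ takes values in $[G,G]$. As $\pi_1([G,G])\to\pi_1(G)$ is injective, $g$ lifts, on the complement of its singularities, to a holomorphic map $\tilde g$ into $\widetilde G$ with $\tilde g(\infty)=\Id$. The entries of $\tilde g$ are single-valued algebraic functions, hence rational, and $\tilde g$ is equivariant by uniqueness of lifts. Thus $\tilde g\in\cS(\widetilde G)$ and $g\in\cS(G)$.
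\end{proof}

\section{Nilpotent loops}\label{sec:nil}

That nilpotent loops can be products of projective ones was observed in \cite{WGW}. We need this for arbitrary groups and in the presence of a twisting condition.

\begin{prop}\label{prop:nil}
Let $H$ be integral and fixed by $\Gamma$. Then every loop in $\rlg_-^\Gamma(G)$ with values in $U^+$ or in $U^-$ belongs to $\cS$.
\end{prop}
\begin{proof}
By symmetry we consider a loop $u$ in $U^+$. Each $\g_j$ has a basis of vectors $X$ with $\tau X=X$ and $\sigma X=\pm X$. The coefficient $f$ of $X$ in $\log u$ is a real rational function with $f(-\la)=\pm f(\la)$ and $f(\infty)=0$. Dividing $u$ by the loops $\exp(fX)$ for which $X$ has the lowest degree $j$ occurring in $\log u$ raises this lowest degree. So it is enough to treat a single loop $\exp(fX)$, with $X\in\g_j$ and $j>0$.

Let $\mathcal O$ be the ring of even real rational functions that are finite at $\infty$. Let $I$ be the additive group of real rational functions $f$, finite at $\infty$ and of the parity prescribed by $X$, for which $\exp(fX)\in\hS$. If $h$ is a unit of $\mathcal O$, then $h^H\in\hS$, and conjugation by this loop shows that $h^jI\subset I$. The $j$-th powers of units generate $\mathcal O$ additively. Indeed, for $h\in\mathcal O$ the $(j-1)$-st finite difference of $n\mapsto(h+n)^j-n^j$ is $j!\,h$, and $h+n$ and $n$ are units for large $n$. Thus $I$ is an $\mathcal O$-module.

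If $\sigma X=X$, then $\exp X\in K$. Hence $1\in I$, and we are done.

If $\sigma X=-X$, it suffices to find one element of $I$ with a simple zero at $\infty$. There is an $\mathfrak{sl}_2$-triple $(H',X,Y)$ in $\g^\tau$ with $\sigma H'=H'$ and $\sigma Y=-Y$, by the argument of Kostant and Rallis \cite{KR}. Namely, the Jacobson--Morozov theorem gives a real triple $(H_1,X,Y_1)$. The element $H'=\frac12(H_1+\sigma H_1)$ lies in the image of $\ad X$ and satisfies $[H',X]=2X$, so $H'$ and $X$ are completed to a triple by a unique $Y$. Uniqueness gives $\sigma Y=-Y$.

The triple defines a homomorphism $\SL(2,\C)\to G$. It is equivariant if $\tau$ acts on $\SL(2,\C)$ by complex conjugation and $\sigma$ by conjugation with $\diag(1,-1)$. Put
\[
c=\frac{\la^2-1}{\la^2+1},\qquad s=\frac{2\la}{\la^2+1},\qquad d=c^2-s^2 .
\]
From $c^2+s^2=1$ and $1-4c^2s^2=d^2$ we get
\[
\mat{d}{0}{0}{d^{-1}}\mat{c}{s}{-s}{c}\mat{c}{0}{0}{c^{-1}}\mat{1/d}{4cs/d}{cs/d}{1/d}=\mat{1}{s(1+4c^4)/c}{0}{1}.
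\]
The four factors on the left are toral. Therefore $s(1+4c^4)/c\in I$, and this function has a simple zero at $\infty$.
\end{proof}

\section{The $\SL(2,\R)/\SO(2)$--twisting condition}\label{sec:sl2}

In this section $G=\SL(2,\C)$, $\tau(g)=\bar g$ and $\sigma(g)=(g^t)^{-1}$, so that $K=\SO(2)$. We write
\[
k_\delta=\mat{\cos\delta}{\sin\delta}{-\sin\delta}{\cos\delta},\qquad J=k_{\pi/2},\qquad E=\diag(1,-1);
\]
note that $\sigma$ is conjugation by $J$. For real $a$ let $z=z_a=\frac{\la-a}{\la+a}$, and define the equivariant loops $D_a=z^E\in\cS$ and
\[
R_{a,\delta}=\mat{\cos\delta}{z^{-1}\sin\delta}{-z\sin\delta}{\cos\delta},\qquad
W_{a,\delta}=D_aR_{a,\delta}=\mat{z\cos\delta}{\sin\delta}{-\sin\delta}{z^{-1}\cos\delta}.
\]
For fixed $a$, the $R_{a,\delta}$ form a one-parameter group.

\begin{prop}\label{prop:key}
For all $a>0$ and $\delta\in\R$ we have $R_{a,\delta}\in\hS$.
\end{prop}

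An equivariant loop is unitary on the imaginary axis. It is therefore regular at $0$ and $\infty$, with values in the abelian group $K$, and $\chi(g)=g(\infty)g(0)^{-1}$ defines a homomorphism $\rlg^\Gamma(G)\to K$. It is trivial on $K$, and for $a\neq0$
\begin{equation}\label{eq:chi}
\chi(D_a)=-\Id,\qquad \chi(W_{a,\delta})=-k_{2\delta}.
\end{equation}
We first produce relations from an auxiliary real pole. These are all compatible with $\chi$. Afterwards we use poles off both axes to change the value of $\chi$.

The following lemma is a version of the usual reduction of the pole order. From now on $a>0$ is fixed.

\begin{lem}\label{lem:strip}
Let $g\in\rlg^\Gamma(G)$ have a pole of order $n\ge1$ at $a$. Then $g=kW_{a,\delta}h$, where $k\in K$, $|\delta|<\pi/2$, and $h$ has pole order $n-1$ at $a$. The angle $\delta$ is unique, and $k$ is unique up to sign. Both are, locally, smooth functions of the first two Laurent coefficients of $g$ at $a$.
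\end{lem}
\begin{proof}
Let $r_1,r_2$ be the rows of $k^{-1}g$. The rows of $W_{a,\delta}^{-1}k^{-1}g$ are
\[
z^{-1}\cos\delta\;r_1-\sin\delta\;r_2,\qquad \sin\delta\;r_1+z\cos\delta\;r_2 .
\]
They are both $O(z^{1-n})$ if and only if
\begin{equation}\label{eq:strip}
r_1=\tan\delta\cdot z\,r_2+O(z^{2-n}).
\end{equation}
This requires $r_1=O(z^{1-n})$. The leading Laurent coefficient of $g$ is real, and has rank one because $\det g=1$. So there is exactly one pair $\pm k$ with this property. Write $r_1=z^{1-n}v_1+\dots$ and $r_2=z^{-n}v_2+\dots$, where $v_2\ne0$. Since $\det g=1$ and $1-2n<0$, the vector $v_1$ is a real multiple of $v_2$, and \eqref{eq:strip} holds exactly if $\tan\delta$ is the factor. The pole order of $h$ cannot be less than $n-1$, as $W_{a,\delta}$ has a simple pole.
\end{proof}

The angle $\delta$ does not change if $g$ is multiplied on the left by an element of $K$, or on the right by a loop regular at $a$. If $g=hD_a$ with $h$ regular at $a$, and $w$ is the second column of $h$, then \eqref{eq:strip} gives
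\begin{equation}\label{eq:angle}
\tan\delta=\frac{\det(dw/dz,\,w)}{|w|^2}\bigg|_{z=0}.
\end{equation}

\begin{lem}\label{lem:conj}
There is $\eps>0$ such that $R_{a,\delta}KR_{a,\delta}^{-1}\subset\hS$ for $|\delta|<\eps$.
\end{lem}
\begin{proof}
Fix $b>0$ with $b\ne a$. Let $g_t=D_ak_tD_b$ and $\Lambda_t=\frac{dg_t}{d\la}g_t^{-1}$. Then
\[
\Lambda_t(0)=-\frac2aE-\frac2bk_tEk_t^{-1},\qquad \Lambda_{\pi/4}(0)=\mat{-2/a}{2/b}{2/b}{2/a}.
\]
The last matrix has distinct real eigenvalues and no eigenvector on a coordinate axis. For $(\beta,t)\in\R^2$ near $(0,\pi/4)$ we can thus choose, smoothly, a real unit eigenvector $v$ of $\Lambda_t(\beta)$ that lies on neither axis. With $e_1,e_2$ the standard basis, define $k,k'\in K$ by requiring that $kv=e_1$ and that $k'e_1$ be a positive multiple of $g_t(\beta)^{-1}v$.

At $\la=\beta$, both the vector $kg_tk'e_1$ and its derivative are multiples of $e_1$. In other words, the lower left entry of $kg_tk'$ vanishes to second order at $\beta$. Hence
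\[
F=D_\beta\,kg_tk'\,D_\beta^{-1}\in\hS
\]
is regular at $\beta$, and by equivariance at $-\beta$. Here $D_0=\Id$. The only singularities of $F$ are simple poles at $\pm a$ and $\pm b$, and its Laurent coefficients there are smooth in $(\beta,t)$. We apply Lemma \ref{lem:strip} at $a$ and then at $b$. What remains has no singularities and is constant, so
\[
F\in K\,W_{a,\delta}\,k_\varphi\,W_{b,\delta'}\,K.
\]
Here $\delta,\varphi,\delta'$ are smooth functions of $(\beta,t)$, which for $\beta=0$ take the values $0,t,0$. Since $\chi(F)=\Id$, equation \eqref{eq:chi} and continuity give $\delta'=-\delta$.

We claim that $(\beta,t)\mapsto(\delta,\varphi)$ is a local diffeomorphism at $(0,\pi/4)$. There we have $\partial_t\delta=0$ and $\partial_t\varphi=1$, so we must show that $\partial_\beta\delta\neq0$. Put $S=k^{-1}Ek$. Then $F$ is the product of $k\,z_\beta^SD_a$ and a loop regular at $a$. We apply \eqref{eq:angle} with $w=z_\beta^Se_2$. Since $d\la/dz_a=2a$ at $\la=a$, we find
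\[
\tan\delta=\frac{4a\beta}{a^2-\beta^2}\cdot\frac{\det(Sw,w)}{|w|^2}\bigg|_{\la=a}.
\]
For $\beta=0$ we have $w=e_2$, so $\partial_\beta\delta=4S_{12}/a$. The symmetric matrix $S$ has eigenvalues $\pm1$ and the eigenvector $v$, so it is not diagonal. This proves the claim.

Consequently there is $\eps>0$ such that $W_{a,\delta}k_\varphi W_{b,-\delta}\in\hS$ whenever $|\delta|<\eps$ and $|\varphi-\pi/4|<\eps$. Dividing two such loops with the same $\delta$, we get $W_{a,\delta}k_\psi W_{a,\delta}^{-1}\in\hS$ for all small $\psi$, and hence for all $\psi$. It remains to conjugate by $D_a^{-1}$.
\end{proof}

The next proof describes loops by pairs of polynomials, as is customary in quantum signal processing (see e.g.\ \cite{Ha}). The product \eqref{eq:grover} is a form of Grover's $\pi/3$ sequence \cite{Gr}.

\begin{proof}[Proof of Proposition \ref{prop:key}]
We drop the subscript $a$ and consider the cosets $C_\delta=\hS R_\delta$. Let $|\delta|<\eps$. Lemma \ref{lem:conj} says that $C_\delta k=C_\delta$ for all $k\in K$. The identity $DR_\delta D^{-1}=JR_\delta J^{-1}$ then gives $C_\delta D^{-1}=C_\delta J^{-1}=C_\delta$, and therefore $C_\delta W_{\delta'}=C_{\delta+\delta'}$. It follows that every loop
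\begin{equation}\label{eq:three}
g\in KW_{\delta_1}KW_{\delta_2}KW_{\delta_3}K,\qquad |\delta_i|<\eps/3,
\end{equation}
satisfies
\begin{equation}\label{eq:sum}
g\in C_\Delta\quad\text{and}\quad\chi(g)=-k_{2\Delta},\qquad\text{where }\Delta=\delta_1+\delta_2+\delta_3 .
\end{equation}

Put $y=\frac12(z+z^{-1})$ and $x=\frac12(z-z^{-1})$. Then $y$ is even in $\la$, $x$ is odd, and $y^2-x^2=1$. We read a complex polynomial $P=P_1+iP_2$, with $P_1,P_2\in\R[y]$, as the matrix $P_1\Id+P_2J$, and put $\bar P=P_1-iP_2$ and $|P|^2=P\bar P$. In this notation $k_\delta=e^{i\delta}$, $EP=\bar PE$ and $D=y+xE$. For complex polynomials $P,Q$ we have
\[
\det(P+xQE)=|P|^2+(1-y^2)|Q|^2 .
\]
If this equals $1$, then $P+xQE$ is an equivariant loop, regular outside $\pm a$, on which $\chi$ takes the value $P(1)/P(-1)$.

Let $u=e^{i\pi/3}$. From $u+\bar u=1$ and $\bar u^2=-u$ we get $DuD\bar u=y^2-ux^2+xyuE$, and so
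\begin{equation}\label{eq:grover}
g_0:=Dk_{\pi/3}Dk_{-\pi/3}D=y^3+x(y^2+u)E .
\end{equation}
We deform $g_0$ in two ways. For real $s$ let
\[
\ell_s=y\cos s+i\sin s,\qquad P_\pm=\ell_{\pm s}^2\,\ell_{2s}.
\]
The polynomials $|P_+|^2$ and $|P_-|^2$ coincide, and take the value $1$ at $y=\pm1$. So $(1-|P_\pm|^2)/(1-y^2)$ is a real polynomial of degree at most four. For $s=0$ it is $y^4+y^2+1=|y^2+u|^2$, whose roots are simple and not real. For small $s$ it therefore equals $|Q_s|^2$, where the quadratic polynomial $Q_s$ depends smoothly on $s$ and $Q_0=y^2+u$. We obtain equivariant loops
\[
g_\pm=P_\pm+xQ_sE,
\]
both equal to $g_0$ for $s=0$, and with a pole of order three at $a$ for small $s$.

Apply Lemma \ref{lem:strip} three times to $g_\pm$. For $s=0$ all three angles vanish, by \eqref{eq:grover} and uniqueness. So for small $s$ the loops $g_\pm$ are of the form \eqref{eq:three}, with sums $\Delta_\pm$ that tend to $0$ with $s$. Since $\ell_s(1)/\ell_s(-1)=-e^{2is}$, we have $\chi(g_-)=-\Id$ and $\chi(g_+)=-k_{8s}$. Now \eqref{eq:sum} gives $\Delta_-=0$ and $\Delta_+=4s$, that is,
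\[
g_-\in\hS,\qquad g_+\in\hS R_{4s}.
\]

On the other hand, $q=\ell_s/\ell_{-s}$ satisfies $q\bar q=1$. It is an equivariant loop in the torus $\SO(2,\C)$, so $q\in\hS$. Moreover,
\[
q\,g_-\,q=q^2P_-+xQ_s\,q\bar q\,E=g_+ .
\]
Hence $R_{4s}\in\hS$ for all small $s$, and thus $R_\delta\in\hS$ for all $\delta$.
\end{proof}

\begin{rem}
Auxiliary singularities cannot be avoided, even for the untwisted $\SU(2)$--reality condition. The loop $R_{1,\delta}(i\la)k_{-\delta}$ is negative, unitary on $\R$, and regular outside $\pm i$. Its value at $0$ is $k_{-2\delta}$. But every simple element that is regular outside $\pm i$ takes the value $\pm\Id$ at $0$. So a proof that only lowers the order of the existing poles cannot give Theorem \ref{thm:main}.
\end{rem}

\section{Symmetric spaces of noncompact type}\label{sec:riem}

In this section $G$ is simply connected, the real Lie algebra $\g^\tau$ is simple and noncompact, and $\tau\sigma=\theta$. Thus $\sigma$ defines a Cartan decomposition $\g^\tau=\fk\oplus\fp$, with $\fp=\fp_\tau$.

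\begin{prop}\label{prop:riem}
Under these assumptions, $\cS=\rlg_-^\Gamma(G)$.
\end{prop}

Choose $\fa\subset\fp$ as in Section \ref{sec:prelim}. A generic integral element of $\fa$ determines groups $Z$ and $U^\pm$ and a system of positive restricted roots. The restricted root system is irreducible. Let $\eta$ be its highest root and $H_\eta\in\fa$ the coroot. Then $\eta(H_\eta)=2$, and $\mu(H_\eta)\in\{0,1\}$ for all other positive roots $\mu$.

For every $Y\ne0$ in the real root space $\g^\tau_{-\eta}$ there is a homomorphism $\phi:\SL(2,\C)\to G$, equivariant for the involutions of Section \ref{sec:sl2}, such that $d\phi(E)=H_\eta$ and $Y$ is the image of a real strictly lower triangular matrix \cite[Proposition 6.52]{Kn}. In particular $H_\eta$ is integral, and it is conjugate to $-H_\eta$ under $K$.

We begin with real singularities. The argument adapts the standard generation of a group with an affine Tits system by subgroups of rank one; compare \cite{M}.

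\begin{lem}\label{lem:real}
Every loop $g\in\rlg_-^\Gamma(G)$ with only real singularities belongs to $\cS$.
\end{lem}
\begin{proof}
Fix $a>0$ and put $z=z_a$. Let $\cG$ be the group of all rational loops that satisfy the reality condition, with no twisting or normalization, and let $\cG_+$ consist of those that are regular at $a$. Let $M$ be the group of loops in $\hS$ that are regular outside $\pm a$. It contains $K$ and the loops $z^H$ with $H\in\fa$ integral. By Proposition \ref{prop:key} it also contains the loops $\phi(R_{a,\delta})$. Put $\Omega=M\cG_+$ and
\[
\mathcal E=\{h\in\cG\mid \Omega h=\Omega\}.
\]
This is a group containing $\cG_+$.

We claim that $z^{H_\eta}\in\mathcal E$. As $z^{H_\eta}$ is conjugate to its inverse under $K$, it suffices to show that $hz^{-H_\eta}\in\Omega$ for every $h\in\cG_+$. By the Iwasawa decomposition we may assume, after multiplying on the left by an element of $K$, that $h(a)\in ZU^+$. Then $h=u_-\zeta u_+$ with all factors in $\cG_+$ and $u_-(a)=\Id$. Since $\g^\tau_{-\eta}$ is central in the Lie algebra of $U^-$, we can write $u_-=\exp(zY)u'$, where $Y\in\g^\tau_{-\eta}$ is constant, $\log u'$ vanishes at $a$, and its $(-\eta)$-component vanishes to second order. In view of the values $\mu(H_\eta)$, the loop $z^{H_\eta}u'\zeta u_+z^{-H_\eta}$ is regular at $a$. Hence
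\[
hz^{-H_\eta}\in\exp(zY)z^{-H_\eta}\,\cG_+ .
\]
If $Y=0$ we are done. Otherwise $\exp(zY)z^{-H_\eta}$ is the image under $\phi$ of $\left(\begin{smallmatrix}z^{-1}&0\\c&z\end{smallmatrix}\right)$ for some $c\in\R$, and
\[
R_{a,\delta}^{-1}\mat{z^{-1}}{0}{c}{z}=\mat{z^{-1}(\cos\delta-c\sin\delta)}{-\sin\delta}{\sin\delta+c\cos\delta}{z\cos\delta}
\]
is regular at $a$ if $\cot\delta=c$. So $\exp(zY)z^{-H_\eta}\in\phi(R_{a,\delta})\cG_+\subset\Omega$, which proves the claim.

Since $K\subset\mathcal E$, it follows that $z^H\in\mathcal E$ for all $H$ in the lattice spanned by the Weyl group orbit of $H_\eta$. This lattice has full rank in $\fa$, so it contains an element $H$ on which all positive roots are positive. Conjugation by a high power of $z^{\pm H}$ moves any given $U^\pm$-valued element of $\cG$ into $\cG_+$. Therefore all these elements lie in $\mathcal E$.

Now factor $g=u_-\zeta u_+$. By Lemma \ref{lem:local} we have $\zeta=z^{H_1}\zeta_0$ with $H_1\in\fa$ integral and $\zeta_0\in\cG_+$. Thus
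\[
g=z^{H_1}\cdot(z^{-H_1}u_-z^{H_1})\,\zeta_0\,u_+\in M\mathcal E\subset\Omega .
\]
So $g=mh$ with $m\in M$ and $h$ regular at $a$. Moving the constant $m(\infty)\in K$ into $h$, we may take both factors to be negative. The loop $h$ is equivariant, hence also regular at $-a$, and it has no singularities that $g$ does not have. In this way we remove all nonzero singularities. There is none at $0$, because an equivariant loop maps the imaginary axis into the compact group $G^\theta$. We are left with the constant loop $\Id$.
\end{proof}

To treat the other singularities we approximate by loops with real ones.

\begin{lem}\label{lem:jets}
Let $\al^2\notin\R$ and $B=\C[\la]/(\la-\al)^n$, where $n\ge1$. Every element of $G(B)$ is the jet at $\al$ of a loop in $\cS$ with only real singularities.
\end{lem}
\begin{proof}
The group $G(B)$ is a connected Lie group with Lie algebra $\g^\tau\otimes_\R B$. Consider the subgroup generated by the jets of the loops $z_a^H\in\cS$, where $a\in\R$ and $H\in\fp$ is integral. It is arcwise connected because $z_0=1$, so it is a Lie subgroup by Yamabe's theorem \cite{Y}. Differentiating with respect to $a$, we see that its real Lie algebra contains the elements
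\[
H\otimes\frac{\la}{\la^2-a^2}.
\]
The integral elements span $\fp$. We claim that the jets of $\la/(\la^2-a^2)$ span $B$ over $\R$. Since $\la$ is a unit of $B$, we may omit the numerator. In the local coordinate $\la^2-\al^2$, the Taylor coefficients of $1/(\la^2-a^2)$ are $\pm(\al^2-a^2)^{-j}$, $j\geq1$. A real linear form that annihilates all these jets thus gives $c_1,\dots,c_n\in\C$ with
\[
\sum_{j=1}^n\frac{c_j}{(\al^2-r)^j}+\frac{\bar c_j}{(\bar\al^2-r)^j}=0\qquad\text{for all }r\ge0 .
\]
As $\al^2\ne\bar\al^2$, uniqueness of partial fractions forces all $c_j$ to vanish. This proves the claim.

The Lie algebra of our subgroup therefore contains $\fp\otimes_\R B$. Since $[\fp,\fp]=\fk$, it is all of $\g^\tau\otimes_\R B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:riem}]
Let $\al$ be a nonreal singularity of $g\in\rlg_-^\Gamma(G)$. There are no singularities on the imaginary axis, so $\al^2\notin\R$. Put $t=\la-\al$, and let $T$ be a $\Gamma$-stable maximal torus. By the Cartan decomposition of $G(\C(\!(t)\!))$, see \cite[Section 4.4]{BT}, we have
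\[
g=h_1\,t^H\,h_2
\]
with $h_1,h_2\in G(\C[[t]])$ and an integral element $H$ of $T$. Choose $n$ so large that $t^{-H}ht^H\in G(\C[[t]])$ whenever $h\equiv\Id$ modulo $t^n$. By Lemma \ref{lem:jets} there is $f\in\cS$ with only real singularities and $f\equiv h_1$ modulo $t^n$. Then $t^{-H}f^{-1}g$ is regular at $\al$.

It follows that $e_{\al,H}^{-1}f^{-1}g$ is regular at $\al$, and by equivariance on all of $\Gamma\al$. It has no new nonreal singularities. After finitely many such steps Lemma \ref{lem:real} applies.
\end{proof}

\section{The general case}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $\dim G$, the trivial group being the basis. By Proposition \ref{prop:cover} we may assume that $G$ is semisimple and simply connected. It is then the direct product of the subgroups belonging to the minimal $\sigma$-stable ideals of $\g^\tau$. So we may also assume that $\g^\tau$ has no proper nonzero $\sigma$-stable ideal.

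Suppose first that there is a $\Gamma$-fixed $X\ne0$ in $\g$ with $\theta X=-X$. The closure of $\exp(i\R X)$ is a compact torus on which $\sigma$ acts trivially and $\tau$ acts by inversion. Its complexification has a nonzero integral element $H$, and $H$ is fixed by $\Gamma$. For $g\in\rlg_-^\Gamma(G)$, all three factors in \eqref{eq:cell} are then negative and equivariant. The factors $u_\pm$ lie in $\cS$ by Proposition \ref{prop:nil}. So does $\zeta$, by induction, because $\dim Z<\dim G$.

Suppose now that there is no such $X$. Then
\[
\g^\tau=\fk\oplus\fp_+\oplus\fp_-,
\]
where $\sigma=\theta=1$ on $\fk$, while $\sigma=-1$ and $\theta=\pm1$ on $\fp_\pm$. On $[\fp_+,\fp_-]$ we have $\sigma=1$ and $\theta=-1$, so this bracket vanishes. Hence $\fp_-+[\fp_-,\fp_-]$ is a $\sigma$-stable ideal of $\g^\tau$. If it is zero, then $\tau=\theta$. If it is all of $\g^\tau$, then $\fp_+=0$ and $\tau\sigma=\theta$. The substitution $\la\mapsto i\la$ interchanges the roles of $\tau$ and $\tau\sigma$ and preserves toral loops. We may therefore assume $\tau\sigma=\theta$.

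Now $\sigma$ is a Cartan involution of $\g^\tau$. It preserves every ideal, so $\g^\tau$ is simple. If $\g^\tau$ is noncompact, Proposition \ref{prop:riem} finishes the proof.

If $\g^\tau$ is compact, then $\sigma=\id$ and $\tau=\theta$. Every $g\in\rlg_-^\Gamma(G)$ is of the form $g(\la)=h(\la^2)$ with $h\in\rlg_-^{\langle\tau\rangle}(G)$. On $G\times G$ define
\[
\sigma'(x,y)=(y,x),\qquad \tau'(x,y)=(\tau y,\tau x).
\]
The map $h\mapsto(h(i\la),h(-i\la))$ is an isomorphism of $\rlg_-^{\langle\tau\rangle}(G)$ onto $\rlg_-^{\langle\tau',\sigma'\rangle}(G\times G)$, and its inverse preserves toral loops. We have $\tau'\sigma'=\theta\times\theta$, and the real form defined by $\tau'$ is $\g$, regarded as a real Lie algebra, which is simple and noncompact. By Proposition \ref{prop:riem}, $h$ is a product of toral loops $h_j$. Then $g$ is the product of the toral loops $h_j(\la^2)$, and $g\in\cS$ by Lemma \ref{lem:toral}.
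\end{proof}

\section{Twisting conditions of higher order}\label{sec:higher}

Let $m\ge3$ and $\omega=e^{2\pi i/m}$. An automorphism $\sigma$ with $\sigma^m=\id$ defines the twisting condition $\sigma(g(\la))=g(\omega\la)$. It can be combined with a reality condition if $\tau\sigma=\sigma^{-1}\tau$. The group $\Gamma$ is now cyclic or dihedral, and definition \eqref{eq:simple} and Lemma \ref{lem:toral} carry over unchanged. Theorem \ref{thm:main} does not, for any such $m$.

\begin{exam}
Let $G=\SL(2,\C)$, let $\sigma$ be conjugation by $\diag(\omega,1)$, and let $\tau$, if present, be complex conjugation. The eigenvalues $1,\omega,\omega^{-1}$ of $\sigma$ on $\g$ are distinct, so the diagonal torus is the only nontrivial $\sigma$-stable torus. All simple elements are therefore diagonal. The negative equivariant loop $\left(\begin{smallmatrix}1&0\\1/\la&1\end{smallmatrix}\right)$ is not a product of them.
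\end{exam}

Here, then, nilpotent generators like those of \cite{G} are really needed. By a \emph{nilpotent loop} we mean a negative equivariant loop $\exp(fX)$, where $X\in\g$ is nilpotent and $f$ is a rational function.

\begin{prop}
Suppose that $\sigma$ is inner, or that no reality condition is imposed. Then the simple elements and the nilpotent loops generate $\rlg_-^\Gamma(G)$.
\end{prop}
\begin{proof}
We use induction on $\dim G$. Suppose that $\Gamma$ fixes a noncentral integral element $H$, and factor $g$ as in \eqref{eq:cell}. The eigenspaces of $\sigma$ are stable under $\tau$, if $\tau$ is present. So the first paragraph of the proof of Proposition \ref{prop:nil} shows that $u_\pm$ are products of nilpotent loops. If $\sigma$ is conjugation by $s\in G$, then $s\in Z$. Thus the hypothesis passes to $Z$, and induction applies to $\zeta$.

Suppose that there is no such $H$. An automorphism of finite order of a nonzero complex semisimple Lie algebra has a nonzero reductive fixed algebra \cite[Chapter X, \S5]{Hel}. So in the absence of a reality condition $G$ is a torus, and Lemma \ref{lem:toral} applies.

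In the remaining case $\sigma$ is conjugation by a semisimple element $s$. Let $T$ be a $\tau$-stable maximal torus of the identity component of $G^\sigma$. It is a maximal torus of $G$ and contains $s$. For every integral element $H$ of $T$, the element $H+\tau H$ is fixed by $\Gamma$, hence central. Thus every root $\mu:T\to\C^*$ satisfies $\mu(\tau t)=\overline{\mu(t)}{}^{-1}$. Since $\mu(s)$ is a root of unity, $\mu(\tau s)=\mu(s)$. The relation $\tau\sigma=\sigma^{-1}\tau$ says that $s\,\tau(s)$ is central, so $\mu(s)^2=1$ for all roots, and $\sigma^2=\id$. Equivariant loops are therefore functions of $\la^{m/2}$ if $m$ is even, and of $\la^m$ if $m$ is odd. In this new variable Theorem \ref{thm:main} writes them as products of toral loops.
\end{proof}

We leave open whether the proposition holds for all outer automorphisms of order at least three in the presence of a reality condition.

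\end{document}
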